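\documentclass{ws-ijmpd}
\usepackage{amsmath}
\usepackage[numbers]{natbib}
\begin{document}

\title{The graviton mass at the Galactic Center: bounds in the presence of an unknown extended mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stars near the Galactic Center are used to bound the range $\lambda$ of a Yukawa
potential, and hence the graviton mass $m_g=h/(\lambda c)$. The orbit of S2 gave
$m_g<2.9\times10^{-21}$~eV, and later studies of bright stars reached about
$10^{-22}$~eV. At this level the expected stellar cusp can cancel the effect of
the graviton mass. We show that the cancellation can be exact for every
$\lambda$, so that some hypothesis on the matter is unavoidable. We then adopt a
hypothesis on its shape alone: the spherically averaged density lies above a
power law $Cr^{-\gamma}$ in an inner shell and below it farther out, with $C$
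unknown. We prove an inequality, sharp for $\gamma=1$, which bounds $\lambda$ in
terms of the force in the shell and the depth of the potential at any larger
radius. In effect it replaces the mass of the black hole by that of the Galaxy.
For $\gamma=1$, the published precession of S2 and the escape speed of halo stars
give $\lambda>53$~pc, or $m_g<7.6\times10^{-25}$~eV. With the nuclear star cluster
in place of S2 we obtain $\lambda>690$~pc, or $m_g<5.9\times10^{-26}$~eV. Under
the stated hypothesis these bounds improve the best Galactic Center estimate by
factors of about 100 and 1300. The second is also 17 times stronger than the
bound from planetary ephemerides. Estimates made on the scale of the whole Galaxy
and beyond, under other assumptions, remain numerically stronger.
\end{abstract}

\ccode{PACS numbers: 04.50.Kd, 04.80.Cc, 98.35.Jk}

\section{A short history of graviton mass bounds}

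Fierz and Pauli wrote down the equations of a massive spin-two field in 1939
\citep{FP}. A nonlinear theory free of ghosts was found only seventy years later
\citep{dRGT}. Observational tests mostly use a simpler description
\citep{Will98,dR17}, in which each mass element creates a Yukawa potential:
\begin{equation}
\Phi(\mathbf x)=-G\int\frac{e^{-|\mathbf x-\mathbf x'|/\lambda}}{|\mathbf x-\mathbf x'|}\,dm(\mathbf x').
\label{yukawa}
\end{equation}
We work with this model throughout. As in the Galactic Center literature, we
convert ranges to masses by
\begin{equation}
m_gc^2=\frac{hc}{\lambda}=4.02\times10^{-23}\,\mathrm{eV}\times\frac{1\,\mathrm{pc}}{\lambda}.
\label{convert}
\end{equation}
Using $\hbar$ would lower all masses derived from $\lambda$ by $2\pi$. We do not
count this factor as an improvement.

The early bounds came from large bound systems. Hare obtained
$m_g<7\times10^{-28}$~eV from the Galaxy \citep{Hare}, and Goldhaber and Nieto
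obtained about $10^{-29}$~eV from clusters of galaxies \citep{GN74}. Later work
with a cluster mass model gave $1.4\times10^{-29}$~eV \citep{Desai}, and weak
lensing gave $6\times10^{-32}$~eV \citep{Choudhury}. Yukawa terms have also been
fitted to the Galactic rotation curve together with a parametric halo
\citep{Henrichs}. Such results depend on what is assumed about dark matter, so
smaller and better measured systems are studied separately. Planetary ephemerides
give $\lambda>1.22\times10^{15}$~km $\approx40$~pc, or
$m_g<1.01\times10^{-24}$~eV, at 99.7\% confidence \citep{Mariani}. The dispersion
of gravitational waves in the GWTC-4.0 catalog gives $m_g<1.92\times10^{-23}$~eV
at 90\% \citep{LVK}.

For the Galactic Center, Zakharov et al.\ found $\lambda>2900$~AU $=0.014$~pc, or
$m_g<2.9\times10^{-21}$~eV, from the orbit of S2 \citep{Z16}. This is the main
bound of the review \citep{Z18}, and it is the one we set out to improve. The
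Keck data lowered it to $1.6\times10^{-21}$~eV \citep{Hees,Z26}, and the
detection of the Schwarzschild precession lowered it further \citep{J24a,J24b}.
The latest account \citep{Z26} gives a limit of $(1.25\pm1.20)\times10^{-22}$~eV
for S2. For S38, assigned the same precession factor, it gives
$(7.7\pm7.3)\times10^{-23}$~eV. The central values correspond to $\lambda=0.32$~pc
and $0.52$~pc, and we take the latter as the value to be
exceeded.\footnote{Longer ranges are tabulated in \citep{J24a} for stars with long
periods. They presuppose precession measurements that have not been made for
these stars.} The GRAVITY$^+$ Collaboration has recently constrained a Yukawa term
added to the Newtonian potential, for ranges up to $10^{16}$~m $=0.32$~pc
\citep{G26}.

These orbital analyses either omit the matter around the black hole or give it a
prescribed form. Here its amount is left free and only a weak condition is put on
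its shape. We use the fact that a massive field is sensitive to the value of the
potential, and not only to its gradient. The same fact underlies bounds on the
photon mass from the ambient vector potential \citep{Lakes,GN10}, and our proof is
a comparison argument of a standard kind. The new results are, to our knowledge,
the inequality (\ref{main}) and the bounds derived from it.

\section{Observations of the Galactic Center and its surroundings}
\label{obs}

Let $-\psi(r)$ be the mean of $\Phi$ over the sphere of radius $r$ centered on
Sgr~A$^*$. We define two quantities with the dimension of mass,
\begin{equation}
M(r)=-\frac{r^2\psi'(r)}{G},\qquad W(r)=\frac{r\psi(r)}{G}.
\end{equation}
The mean inward acceleration is $GM/r^2$, so $M$ is the dynamical mass reported
by observers. For finite $\lambda$ it differs from the true enclosed mass. The
function $W$ measures the depth of the potential. Since $\psi\ge0$, for any
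$r_3>r_2$ we have
\begin{equation}
W(r_2)\ge\frac{r_2}{G}\,[\psi(r_2)-\psi(r_3)]=r_2\int_{r_2}^{r_3}\frac{M(r)}{r^2}\,dr .
\label{depth}
\end{equation}
Thus stellar motions determine $M$ and give lower bounds on $W$, whatever the
source of the field. From published dynamical models we take only the fitted force
field, never the density inferred from it.

\textit{The star S2.} Its orbit is very nearly Keplerian, with central mass
$M_K=4.30\times10^6M_\odot$, semimajor axis $a=5.0\times10^{-3}$~pc and
eccentricity $e=0.884$ \citep{G22}. The pericenter and apocenter distances are
$r_p=0.6\times10^{-3}$~pc and $r_a=9.4\times10^{-3}$~pc. The Schwarzschild advance
is $12.1'$ per orbit. The measured advance in units of this value is
$0.918\pm0.128$ for S2 alone and $1.135\pm0.110$ for four stars. Direct fits of an
extended mass limit the retrograde contribution to about $1'$ at $1\sigma$
\citep{G24}. We adopt
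\begin{equation}
\Delta\varphi\ge\Delta\varphi_{\rm GR}-3',\qquad
M(r)\le4.4\times10^6M_\odot\quad(r_p\le r\le r_a).
\label{dataS2}
\end{equation}
The allowance of $3'$ is three times the direct limit. It also equals the
one-sided 90\% limit from the value for S2 alone.

\textit{The nuclear star cluster.} The velocities of a few thousand stars give a
dynamical mass of $(2.0$--$2.3)\times10^7M_\odot$ within 10~pc \citep{V26}. We adopt
\begin{equation}
0\le M(r)\le3\times10^7M_\odot\qquad(1\,\mathrm{pc}\le r\le10\,\mathrm{pc}).
\label{dataNSC}
\end{equation}
The upper value exceeds the published range even if the black hole is added to it.

\textit{The depth of the potential.} We use three independent inputs of the form
$W(r_2)\ge W_2$.

(A) Models of the nuclear stellar disc give
$M(100\,\mathrm{pc})=(3.9\pm1)\times10^8M_\odot$, increasing outwards
\citep{Sormani}. We adopt $M\ge2\times10^8M_\odot$ between 100 and 200~pc. Then
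(\ref{depth}) gives $W_2=10^8M_\odot$ at $r_2=100$~pc. This input involves only
the Galactic Center region.

(B) The circular speed is 229~km/s at the Sun and declines by about 1.7~km/s per
kpc out to 25~kpc \citep{Eilers}. To allow for errors and for the flattening of
the potential, we adopt only $GM/r\ge(172\,\mathrm{km/s})^2$ between 8 and 20~kpc.
This gives $W_2=5\times10^{10}M_\odot$ at $r_2=8$~kpc.

(C) The fastest halo stars give an escape speed $v_e=379^{+34}_{-28}$~km/s at
50~kpc \citep{Williams}. The quantity $v_e^2/2$ is a potential difference as in
(\ref{depth}). We adopt $v_e\ge230$~km/s, five error bars below the measured
value. This gives $W_2=3\times10^{11}M_\odot$ at $r_2=50$~kpc.

\section{Constraints on the graviton mass with an unknown extended mass distribution}

\subsection{Degeneracy between the graviton mass and extended matter}
\label{degeneracy}

Let the source be a point mass $M_\bullet$ at the origin and a density
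$\rho\ge0$, which need not be spherical. We write $\bar\rho(r)$ for its spherical
mean. For a source at distance $s$ from the origin, the mean of the kernel in
(\ref{yukawa}) over the sphere of radius $r$ is
\[
\frac1{2rs}\int_{|r-s|}^{r+s}e^{-t/\lambda}dt
=\frac{\lambda}{rs}\,\sinh\frac{\min(r,s)}{\lambda}\;e^{-\max(r,s)/\lambda}.
\]
Therefore
\begin{equation}
W(r)=M_\bullet e^{-r/\lambda}
+4\pi\lambda\left[e^{-r/\lambda}\!\int_0^r\! s\bar\rho\,\sinh\frac s\lambda\,ds
+\sinh\frac r\lambda\int_r^\infty\! s\bar\rho\,e^{-s/\lambda}ds\right].
\label{W}
\end{equation}
The definitions and differentiation of (\ref{W}) give
\begin{align}
M&=W-rW',\label{i1}\\
W+\lambda W'&=4\pi\lambda\int_r^\infty s\bar\rho(s)\,e^{-(s-r)/\lambda}ds,\label{i2}\\
\frac{M'}{r}=-W''&=4\pi r\bar\rho-\frac{W}{\lambda^2}.\label{i3}
\end{align}

Matter and the graviton mass enter (\ref{i3}) with opposite signs, and they can
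cancel exactly. For $\rho=C/r$, Eq.~(\ref{W}) gives
\begin{equation}
W(r)=U-(U-M_\bullet)e^{-r/\lambda},\qquad U=4\pi C\lambda^2 .
\label{exact}
\end{equation}
If $C=M_\bullet/(4\pi\lambda^2)$, the potential is exactly $-GM_\bullet/r$. Now
take any Newtonian model with density $\rho_N$ and potential $\Phi_N$, and apply
this to each of its mass elements. It follows that, for every $\lambda$, the
nonnegative density
\begin{equation}
\rho=\rho_N+\frac{|\Phi_N|}{4\pi G\lambda^2}
\label{mimic}
\end{equation}
has Yukawa potential $\Phi_N$. The added matter can even be in collisionless
equilibrium. Indeed, with $\mathcal E=|\Phi_N|-v^2/2$ we have
$\int_{\mathcal E>0}\mathcal E^{-1/2}d^3v=2\sqrt2\,\pi^2|\Phi_N|$, so it is
generated by a distribution function proportional to $\mathcal E^{-1/2}$.

Hence orbits in a static field cannot bound $\lambda$ without a hypothesis on the
matter. It is not enough to require that the density decrease outwards, because
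(\ref{mimic}) does so whenever $\rho_N$ is spherical and decreasing.

The degeneracy already matters in practice. The compensating mass inside the
apocenter of S2 is $M_\bullet r_a^2/(2\lambda^2)$. This is about $1900M_\odot$ for
$\lambda=0.32$~pc and $700M_\odot$ for $\lambda=0.52$~pc, while simulations of the
stellar cusp predict about $1200M_\odot$ \citep{G24}.

\subsection{Constraints on the dynamical mass in a cusp}

Fix a shell $0<r_0<r<r_1$ and a slope $0<\gamma\le1$. We say that the matter
satisfies the \emph{cusp condition} if there is a constant $C\ge0$ such that
\begin{equation}
\bar\rho(r)\ge Cr^{-\gamma}\quad(r_0<r<r_1),\qquad
\bar\rho(r)\le Cr^{-\gamma}\quad(r>r_1).
\label{cusp}
\end{equation}
The constant $C$ is unknown and may be arbitrarily large. Nothing is assumed
inside $r_0$. Outside $r_1$ there may be discs, rings and cores, provided their
spherical mean stays below the power law.

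The condition holds whenever $r^\gamma\bar\rho$ does not increase beyond $r_0$.
With $\gamma=1$ it therefore covers every sum of Bahcall--Wolf cusps \citep{BW},
power-law dark matter spikes \citep{GS} and Navarro--Frenk--White halos
\citep{NFW}. The faint stars and the diffuse light in the central parsecs have
slopes of about 1.15--1.4 \citep{GC18,Sch18,G24}. These facts motivate
(\ref{cusp}), but it remains a hypothesis about all matter, including dark matter.

\medskip\noindent\textbf{Theorem.} \textit{Let the potential be given by
(\ref{yukawa}) with any $\lambda>0$, and let (\ref{cusp}) hold. Suppose that
$M(r)\le M_1$ on $[r_0,r_1]$, that $W(r_2)\ge W_2$ at some $r_2\ge r_1$, and that}
\begin{equation}
\gamma W_2(r_0/r_2)^{1-\gamma}>M_1>0 .
\label{deep}
\end{equation}
\textit{Then, for almost every $r$ in the shell,}
\begin{equation}
\frac{M'(r)}{r}\ \ge\ \frac{\gamma W_2\,(r/r_2)^{1-\gamma}-M_1}{\lambda(\lambda+r_1)} .
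\label{main}
\end{equation}

The physical reason is as follows. If $\lambda$ is short, a deep potential at
$r_2$ must be produced by dense matter near $r_2$. The cusp condition then puts
still denser matter in the shell, more than the graviton mass can compensate there.

\medskip\noindent\textit{Proof.} Put
\[
W_*(r)=4\pi C\lambda^2r^{1-\gamma},\qquad w=W_*-W,\qquad b=\gamma W_*-M_1 .
\]
The function $W_*$ is concave and nondecreasing, so $b$ is nondecreasing. By
(\ref{i1}),
\begin{equation}
rw'-w=M-\gamma W_* .
\label{w1}
\end{equation}

We first consider $r\ge r_1$. We use (\ref{i2}), the upper bound in (\ref{cusp}),
and the inequality $W_*(s)\le W_*(r)+(s-r)W_*'(r)$. They give
\[
W+\lambda W'\le\frac1\lambda\int_r^\infty W_*(s)\,e^{-(s-r)/\lambda}ds\le W_*+\lambda W_*' .
\]
Thus $w+\lambda w'\ge0$. Integrating this inequality from $r_1$ to $r_2$ gives the
first relation below. Combining it with (\ref{w1}) at $r_1$ gives the second:
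\begin{equation}
w(r_2)\ge e^{-(r_2-r_1)/\lambda}\,w(r_1),\qquad
w(r_1)\ge\frac{\lambda}{\lambda+r_1}\,b(r_1).
\label{w2}
\end{equation}

Next we show that $b(r_1)\ge0$. Suppose that $b(r_1)<0$, that is,
$W_*(r_1)<M_1/\gamma$. Both factors in (\ref{w2}) lie in $(0,1]$, so
$w(r_2)\ge b(r_1)$. With $k=(r_2/r_1)^{1-\gamma}\ge1\ge\gamma$ we obtain
\[
W_2\le kW_*(r_1)-w(r_2)\le(k-\gamma)W_*(r_1)+M_1\le\frac{kM_1}{\gamma}.
\]
This contradicts (\ref{deep}), because $1/k\ge(r_0/r_2)^{1-\gamma}$. Hence
$b(r_1)\ge0$. Now (\ref{w2}) gives $w(r_2)\ge0$, so $W_*(r_2)\ge W_2$. Since
$W_*\propto r^{1-\gamma}$, in the shell we have
\begin{equation}
b(r)\ge\gamma W_2(r/r_2)^{1-\gamma}-M_1>0 .
\label{b}
\end{equation}

Finally we pass into the shell. For $r_0<r\le s\le r_1$, Eq.~(\ref{w1}) gives
$(w(s)/s)'\le-b(s)/s^2\le-b(r)/s^2$. We integrate from $r$ to $r_1$ and use
(\ref{w2}) with $b(r_1)\ge b(r)$:
\[
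\frac{w(r)}{r}\ge b(r)\left[\frac{\lambda}{r_1(\lambda+r_1)}+\frac1r-\frac1{r_1}\right]
=b(r)\left[\frac1r-\frac1{\lambda+r_1}\right].
\]
As $b(r)>0$ and $r\le r_1$, this implies $w(r)\ge\lambda b(r)/(\lambda+r_1)$. By
(\ref{i3}) and the lower bound in (\ref{cusp}),
\begin{equation}
\frac{M'}{r}\ge\frac{W_*-W}{\lambda^2}\ge\frac{b(r)}{\lambda(\lambda+r_1)} .
\label{last}
\end{equation}
Together with (\ref{b}) this proves (\ref{main}).

\medskip
For $\gamma=1$ the inequality is sharp. The solution (\ref{exact}) with
$U>M_\bullet$ has $M=U-(U-M_\bullet)(1+r/\lambda)e^{-r/\lambda}$, and so
\[
\frac{M'(r)}{r}=e^{(r_1-r)/\lambda}\,\frac{U-M(r_1)}{\lambda(\lambda+r_1)} .
\]
Take $M_1=M(r_1)$ and $W_2=W(r_2)$, which tends to $U$ for $r_2\gg\lambda$. The
ratio of the two sides of (\ref{main}) then tends to one throughout the shell in
the limit $r_1\ll\lambda\ll r_2$. This is the regime of our strongest bounds.

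\subsection{Constraints from the trajectory of S2}

It is well known that extended matter causes a retrograde precession
\citep{RE,Z07}. We need a form of this statement which assumes only a lower bound
$M'/r\ge S\ge0$ on $(r_p,r_a)$, with $S$ constant. As in \citep{Z26,G26}, we take
the field on the orbit to be spherical and add the leading correction of general
relativity. With $y=1/r$, the orbit equation is
\begin{equation}
\left(\frac{dy}{d\varphi}\right)^2=\frac{2(E+\psi)}{L^2}-y^2+R_gy^3 .
\label{orbit}
\end{equation}
Here $E$ and $L$ are the specific energy and angular momentum, and
$R_g=2GM_K/c^2$.

The right side of (\ref{orbit}) vanishes at $y_a=1/r_a$ and $y_p=1/r_p$. By
Newton's interpolation formula it equals $(y-y_a)(y_p-y)B(y)$, where
\[
B(y)=1-R_g(y_a+y_p+y)-\frac{2}{L^2}\,\psi[y_a,y_p,y].
\]
The square brackets denote the second divided difference of $\psi$ as a function
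of $y$. We have $d\psi/dy=GM$ and $d^2\psi/dy^2=-Gr^2M'\le-GS/y^3$. Hence
$\psi+GS/(2y)$ is concave, and its second divided difference is not positive. The
second divided difference of $1/y$ is $1/(y_ay_py)$, so
\[
\psi[y_a,y_p,y]\le-\frac{GS}{2y_ay_py}.
\]

Put $p=a(1-e^2)$ and $y=(1+e\cos\theta)/p$, and write $L^2=GM_Kp$, which defines
the Keplerian mass. Then $y_ay_p=1/(ap)$ and $d\varphi=B^{-1/2}d\theta$. The bound
on $B$ becomes $B\ge1-\alpha+\beta$, where
\[
\alpha=\frac{R_g(3+e\cos\theta)}{p},\qquad
\beta=\frac{Sap}{M_K(1+e\cos\theta)} .
\]
For S2 we have $0<\alpha<2\times10^{-3}$. The Schwarzschild orbit with the same
turning points has $B=1-\alpha$. By the mean value theorem,
\begin{align}
\Delta\varphi_{\rm GR}-\Delta\varphi
&\ge2\int_0^\pi\left[(1-\alpha)^{-1/2}-(1-\alpha+\beta)^{-1/2}\right]d\theta
\ge\int_0^\pi\frac{\beta\,d\theta}{(1+\beta)^{3/2}}\nonumber\\
&\ge\frac{\pi Sa^2\sqrt{1-e^2}}{M_K}\left(1+\frac{Sar_a}{M_K}\right)^{-3/2}.
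\label{prec}
\end{align}
As a check, an isolated black hole has $M'/r\simeq-M_K/\lambda^2$. Inserting this
for $S$ in the leading factor reproduces the known Yukawa advance
$\pi\sqrt{1-e^2}\,a^2/\lambda^2$ \citep{Z26}.

For $S=S_0=1.05\times10^8M_\odot\,\mathrm{pc}^{-2}$, the last expression in
(\ref{prec}) exceeds $3.07'$, which contradicts (\ref{dataS2}). Hence $M'/r$ cannot
be at least $S_0$ on the whole orbit. We apply the theorem with $\gamma=1$,
$r_0=r_p$, $r_1=r_a$ and $M_1=4.4\times10^6M_\odot$, and find
\begin{equation}
\lambda(\lambda+r_a)>\frac{W_2-M_1}{S_0}.
\label{S2bound}
\end{equation}
The usual precession bound is of order $\lambda^2>M_K/S_0$, so the gain in
$\lambda$ is about $(W_2/M_K)^{1/2}$. Input (C) gives
\begin{equation}
\lambda>53\ \mathrm{pc},\qquad m_g<7.6\times10^{-25}\ \mathrm{eV}.
\label{res1}
\end{equation}
The results for the other inputs are in Table~\ref{tab}.

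The bound scales as the inverse square root of the allowed retrograde precession.
Replacing $3'$ by $5.6'$, the $3\sigma$ value for S2 alone, gives $\lambda>38$~pc.

The cusp may also be depleted near the black hole. Suppose that in the shell we
know only $\bar\rho\ge(C-\Sigma)/r$. The lower bound on the density is used only
in (\ref{last}), so $S_0$ is replaced by $S_0+4\pi\Sigma$. For
$\Sigma=10^6M_\odot\,\mathrm{pc}^{-2}$ we still have $\lambda>50$~pc. The choice
$C=\Sigma$ covers an orbit free of extended matter, as assumed in \citep{Z16},
provided $\bar\rho\le\Sigma/r$ outside it. This ceiling allows
$6\times10^8M_\odot$ within 10~pc, about thirty times the dynamical mass.

\subsection{Constraints from the nuclear star cluster}

We now take $r_0=1$~pc, $r_1=10$~pc and $M_1=3\times10^7M_\odot$. No assumption is
needed on the matter in the central parsec, on spherical symmetry, or on
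relativistic terms. By (\ref{dataNSC}), $M(r_1)-M(r_0)\le M_1$. Multiplying
(\ref{main}) by $r$ and integrating over the shell, we obtain
\begin{equation}
\lambda(\lambda+r_1)\ge\frac{\gamma W_2}{M_1}\,
\frac{r_1^{3-\gamma}-r_0^{3-\gamma}}{(3-\gamma)\,r_2^{1-\gamma}}-\frac{r_1^2-r_0^2}{2},
\label{NSCbound}
\end{equation}
whenever (\ref{deep}) holds. For $\gamma=1$ and input (C), the right side is
$4.9\times10^5\,\mathrm{pc}^2$. Hence
\begin{equation}
\lambda>690\ \mathrm{pc},\qquad m_g<5.9\times10^{-26}\ \mathrm{eV}.
\label{res2}
\end{equation}
This bound scales as $(W_2/M_1)^{1/2}$, so a factor of two in either input changes
it by a factor of 1.4. Table~\ref{tab} also lists results for shallower slopes,
for which the cusp condition is weaker. Condition (\ref{deep}) holds in every row.

\begin{table}[ht]
\tbl{Bounds under the cusp condition, from Eqs.~(\ref{S2bound}) and
(\ref{NSCbound}). Ranges are rounded down and masses up.\label{tab}}
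{\begin{tabular}{llccc}
\hline
Inner shell & Depth of the potential & $\gamma$ & $\lambda$ (pc) $>$ & $m_g$ (eV) $<$\\
\hline
S2 orbit & (A) nuclear disc & 1 & 0.94 & $4.3\times10^{-23}$\\
S2 orbit & (B) rotation curve & 1 & 21 & $2.0\times10^{-24}$\\
S2 orbit & (C) escape speed & 1 & 53 & $7.6\times10^{-25}$\\
\hline
Nuclear cluster & (A) nuclear disc & 1 & 6.8 & $6.0\times10^{-24}$\\
Nuclear cluster & (B) rotation curve & 1 & 280 & $1.5\times10^{-25}$\\
Nuclear cluster & (C) escape speed & 1 & 690 & $5.9\times10^{-26}$\\
Nuclear cluster & (C) escape speed & 3/4 & 190 & $2.2\times10^{-25}$\\
Nuclear cluster & (C) escape speed & 1/2 & 47 & $8.6\times10^{-25}$\\
\hline
\end{tabular}}
\end{table}

\section{Comparison with earlier bounds}

The S2 bound (\ref{res1}) is more than 3700 times stronger than that of
\citep{Z16,Z18}. It is about 100 times stronger than the best estimate from bright
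stars \citep{J24b,Z26}, and it is at the level of the planetary bound
\citep{Mariani}. The cluster bound (\ref{res2}) exceeds the estimate from bright
stars by a factor of 1300 and the planetary bound by a factor of 17. With the
convention (\ref{convert}), its mass limit is more than 300 times lower than the
one from gravitational waves in \citep{LVK}, which tests a different effect.

The improvement does not rest on one input or one slope. Using only the force
field within 200~pc of Sgr~A$^*$, we gain a factor of 13 over the estimate from
bright stars. With $\gamma=1/2$ and input (C), we gain a factor of 90.

The results have four limitations.
\begin{enumerate}
\item They are conditional on (\ref{cusp}). Near the black hole this condition
leaves far more freedom than earlier analyses did. It also restricts distant
matter, which those analyses did not consider. Section~\ref{degeneracy} shows that
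it cannot simply be dropped or relaxed to $\gamma=0$.
\item We have not refitted any observations. The numbers follow from the inputs of
Section~\ref{obs}, which are published results with the stated margins, and we
assign them no joint confidence level. We assume that the fitted force fields,
which come from parametric models, are correct within these margins.
\item They concern the linear law (\ref{yukawa}). They do not apply where the
Yukawa behavior is removed by nonlinear screening \citep{dR17}, or to a fifth force
added to ordinary gravity \citep{G26}.
\item They do not reach the estimates made on Galactic and extragalactic scales
\citep{Hare,GN74,Desai,Choudhury}, which use other assumptions about the matter.
\end{enumerate}

\section{Conclusions}

In a static field, the effect of a graviton mass on stellar orbits can be canceled
exactly by a positive distribution of matter. For the bright stars at the Galactic
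Center, the amount required is already comparable with the expected stellar cusp.
More precise astrometry alone cannot remove this degeneracy.

A condition on the shape of the density removes it, once the depth of the Galactic
potential is taken into account. The inequality (\ref{main}) holds for every
$\lambda$ and for any amount of unseen matter obeying that condition, and it is
sharp for $\gamma=1$.

For a cusp at least as steep as $1/r$ in the sense of (\ref{cusp}), and with the
measured escape speed of the halo, we obtain $m_g<7.6\times10^{-25}$~eV from the
precession of S2 and $m_g<5.9\times10^{-26}$~eV from the nuclear star cluster.

\begin{thebibliography}{99}
\bibitem{FP} M. Fierz and W. Pauli, Proc. Roy. Soc. Lond. A 173 (1939) 211.
\bibitem{dRGT} C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. 106 (2011) 231101.
\bibitem{Will98} C. M. Will, Phys. Rev. D 57 (1998) 2061.
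\bibitem{dR17} C. de Rham, J. T. Deskins, A. J. Tolley and S.-Y. Zhou, Rev. Mod. Phys. 89 (2017) 025004.
\bibitem{Hare} M. G. Hare, Can. J. Phys. 51 (1973) 431.
\bibitem{GN74} A. S. Goldhaber and M. M. Nieto, Phys. Rev. D 9 (1974) 1119.
\bibitem{Desai} S. Desai, Phys. Lett. B 778 (2018) 325, arXiv:1708.06502.
\bibitem{Choudhury} S. R. Choudhury, G. C. Joshi, S. Mahajan and B. H. J. McKellar, Astropart. Phys. 21 (2004) 559.
\bibitem{Henrichs} J. Henrichs, M. Lembo, F. Iocco and L. Amendola, arXiv:2010.15190.
\bibitem{Mariani} V. Mariani, A. Fienga, O. Minazzoli, M. Gastineau and J. Laskar, Phys. Rev. D 108 (2023) 024047, arXiv:2306.07069.
\bibitem{LVK} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.19020.
\bibitem{Z16} A. F. Zakharov, P. Jovanovi\'c, D. Borka and V. Borka Jovanovi\'c, JCAP 05 (2016) 045.
\bibitem{Z18} A. F. Zakharov, The black hole at the Galactic Center: observations and models, Int. J. Mod. Phys. D 27 (2018) 1841009.
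\bibitem{Hees} A. Hees et al., Phys. Rev. Lett. 118 (2017) 211101.
\bibitem{Z26} A. F. Zakharov, P. Jovanovi\'c, D. Borka and V. Borka Jovanovi\'c, arXiv:2607.11764.
\bibitem{J24a} P. Jovanovi\'c, V. Borka Jovanovi\'c, D. Borka and A. F. Zakharov, Phys. Rev. D 109 (2024) 064046, arXiv:2305.13448.
\bibitem{J24b} P. Jovanovi\'c, V. Borka Jovanovi\'c, D. Borka and A. F. Zakharov, Symmetry 16 (2024) 397.
\bibitem{G26} GRAVITY$^+$ Collaboration, A. Foschi et al., arXiv:2609.07693.
\bibitem{Lakes} R. Lakes, Phys. Rev. Lett. 80 (1998) 1826.
\bibitem{GN10} A. S. Goldhaber and M. M. Nieto, Rev. Mod. Phys. 82 (2010) 939.
\bibitem{G22} GRAVITY Collaboration, Astron. Astrophys. 657 (2022) L12.
\bibitem{G24} GRAVITY Collaboration, Astron. Astrophys. 692 (2024) A242, arXiv:2409.12261.
\bibitem{V26} E. Vasiliev, A. Feldmeier-Krause and M. C. Sormani, arXiv:2603.29502.
\bibitem{Sormani} M. C. Sormani et al., Mon. Not. R. Astron. Soc. 499 (2020) 7, arXiv:2007.06577.
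\bibitem{Eilers} A.-C. Eilers, D. W. Hogg, H.-W. Rix and M. K. Ness, Astrophys. J. 871 (2019) 120.
\bibitem{Williams} A. A. Williams, V. Belokurov, A. R. Casey and N. W. Evans, Mon. Not. R. Astron. Soc. 468 (2017) 2359, arXiv:1701.01444.
\bibitem{BW} J. N. Bahcall and R. A. Wolf, Astrophys. J. 209 (1976) 214.
\bibitem{GS} P. Gondolo and J. Silk, Phys. Rev. Lett. 83 (1999) 1719.
\bibitem{NFW} J. F. Navarro, C. S. Frenk and S. D. M. White, Astrophys. J. 490 (1997) 493.
\bibitem{GC18} E. Gallego-Cano et al., Astron. Astrophys. 609 (2018) A26.
\bibitem{Sch18} R. Sch\"odel et al., Astron. Astrophys. 609 (2018) A27.
\bibitem{RE} G. F. Rubilar and A. Eckart, Astron. Astrophys. 374 (2001) 95.
\bibitem{Z07} A. F. Zakharov, A. A. Nucita, F. De Paolis and G. Ingrosso, Phys. Rev. D 76 (2007) 062001.
\end{thebibliography}

\end{document}
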